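\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Rigidity of compact initial data sets]{Rigidity of compact initial data sets without spin or matching angle hypotheses}
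\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the spacelike graphs of constant boundary height over compact convex domains in Minkowski spacetime by the dominant energy condition and comparison inequalities on the boundary. The manifold may have any dimension $n\geq 2$ and need not be spin. It may have corners, where only an upper bound for the dihedral angles is imposed. The proof combines the Jang equation, a Riemannian comparison theorem of Wang, Wang, Xie and Zhu, and an energy identity for a causal Killing field.
\end{abstract}

\maketitle

\section{Introduction}

Consider a manifold $M$ with a Riemannian metric $g$ of scalar curvature $R$ and a symmetric two-tensor $q$. The energy and momentum densities of the \emph{initial data set} $(M,g,q)$ are
\[\mu=\tfrac12\big(R+(\tr q)^2-|q|^2\big),\qquad J=\dv q-d\tr q,\]
and the \emph{dominant energy condition} is the inequality $\mu\geq|J|$. Along a smooth part of $\partial M$ we write $\nu$ for the outward unit normal, $h=\nabla\nu$ for the second fundamental form, and $q^{\tg}$ for the restriction of $q$. We put
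\[H=\tr h,\qquad P=\tr q^{\tg}=\tr q-q(\nu,\nu).\]
The sum of the singular values of a linear map is denoted by $\|\cdot\|_{\tr}$.

\begin{example}\label{ex:model}
Let $K\subset\R^n$ be a compact convex domain with piecewise smooth boundary and exterior normal $N$. Let $\varphi$ be a smooth function on $K$ with $|d\varphi|<1$ and $\varphi|_{\partial K}=0$. Its graph $M\subset\R^{n,1}$ is spacelike. Let $g$ be the induced metric, $T$ the future unit normal, and $q=\langle dT(\cdot),\cdot\rangle$. Then $\mu=0$ and $J=0$. On a boundary face we have $N=\cosh(s)\,\nu-\sinh(s)\,T$ for a function $s$, so that $h=\cosh(s)\,dN$ and $q^{\tg}=\sinh(s)\,dN$. Hence
\[H=\sqrt{\|dN\|_{\tr}^2+P^2}.\]
Where two faces meet transversally, $d\varphi$ vanishes. Thus $M$ and $K$ have the same dihedral angles.
\end{example}

B\"ar, Brendle, Chow and Hanke \cite[Theorem I]{BBCH} studied compact spin initial data sets with smooth boundary that satisfy the dominant energy condition. They showed that such a data set is a graph of this kind if $H\geq\|dN\|_{\tr}+|P|$ for a map $N\colon\partial M\to S^{n-1}$ of positive degree. Chow \cite[Theorem 1.3]{Chow} weakened the boundary condition to $H\geq(\|dN\|_{\tr}^2+P^2)^{1/2}$; see also Raulot \cite{Raulot}. These works use the Dirac operator. For $q=0$, Wang, Wang, Xie and Zhu \cite{WWXZ} proved rigidity of strictly convex Euclidean domains without a spin assumption. We remove the spin assumption for arbitrary initial data.

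\begin{maintheorem}\label{thm:smooth}
Let $(M,g,q)$ be a compact connected oriented initial data set of dimension $n\geq2$ with smooth boundary, and let $N\colon\partial M\to S^{n-1}$ be smooth. Suppose that:
\begin{itemize}
\item $\mu\geq|J|$ on $M$.
\item $H\geq\sqrt{\|dN\|_{\tr}^2+P^2}$ on $\partial M$.
\item $N$ has nonzero degree.
\end{itemize}
Then $(M,g,q)$ is one of the graphs in Example~\ref{ex:model}, and $N$ is the exterior normal of $K$.
\end{maintheorem}

The choice $q=g$ gives the following consequence. Scalar-mean rigidity of hyperbolic balls without a spin assumption was proved by Lu \cite{Lu} for $2\leq n\leq5$.

\begin{corollary}\label{cor:hyp}
Let $(M,g)$ be a compact connected oriented manifold of dimension $n\geq2$ with smooth boundary and $R\geq-n(n-1)$. If $H\geq\sqrt{\|dN\|_{\tr}^2+(n-1)^2}$ for a smooth map $N\colon\partial M\to S^{n-1}$ of nonzero degree, then $M$ is a geodesic ball in hyperbolic space.
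\end{corollary}

We turn to polytopes. For $q=0$, Gromov's dihedral rigidity conjecture \cite{Gromov} was proved in special cases in \cite{Li,Brendle,BW1}, and in general by Wang, Xie and Yu \cite{WXY} and by Bi \cite{Bi}. Wang and Xie \cite{WX} extended it to non-spin manifolds that map to a polytope. For initial data sets, Tsang \cite{Tsang} treated three-dimensional cubes, and Chai and Wan \cite{ChaiWan} studied a tilted boundary condition. The result for general polytopes in \cite[Theorem II]{BBCH} assumes the Matching Angle Hypothesis: wherever two faces meet, their angle must \emph{equal} the Euclidean one. We need only an inequality, and only along faces of codimension two.

\begin{maintheorem}\label{thm:poly}
Let $\Omega\subset\R^n$, $n\geq2$, be a compact convex polytope with nonempty interior, and let $(g,q)$ be initial data on a neighborhood of $\Omega$. Suppose that:
\begin{itemize}
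\item $\mu\geq|J|$ on $\Omega$.
\item $H\geq|P|$ on the faces of codimension one.
\item Along the faces of codimension two, the interior dihedral angles of $g$ do not exceed the Euclidean ones.
\end{itemize}
Then $(\Omega,g,q)$ is a graph as in Example~\ref{ex:model} over a convex polytope with the same face normals as $\Omega$. In particular, the Matching Angle Hypothesis holds.
\end{maintheorem}

Both theorems are special cases of one statement, which allows curved faces, corners and arbitrary topology at the same time.

\begin{definition}\label{def:poly}
Let $u_i$, $i\in I$, be finitely many smooth functions on an oriented $n$-manifold without boundary, such that $M=\bigcap_i\{u_i\leq0\}$ is compact. The \emph{faces} of $M$ are the sets $F_i=M\cap\{u_i=0\}$. Let $F_i^\circ$ be the set of points that lie on $F_i$ and on no other face. The \emph{edge} $E_{ij}$ is the set of points that lie on exactly the two faces $F_i$ and $F_j$. Let $\Gamma$ be the set of points that lie on at least three faces. We say that $M$ has \emph{polyhedral boundary} if:
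\begin{enumerate}[(a)]
\item There is a smooth vector field $\zeta$ with $du_i(\zeta)>0$ on $F_i$ for all $i$, and $F_i^\circ$ is dense in $F_i$.
\item For $i\neq j$, the differentials $du_i$ and $du_j$ are linearly independent on $F_i\cap F_j$.
\item $\Gamma$ lies in a finite union of compact submanifolds of codimension three, possibly with boundary.
\end{enumerate}
A family $N=(N_i)$ of smooth maps $N_i\colon F_i\to S^{n-1}$ has \emph{degree} $d$ if there is a smooth map $p\colon M\to\R^n$ such that $\langle p,N_i\rangle>0$ on $F_i$ for all $i$ and $p/|p|\colon\partial M\to S^{n-1}$ has degree $d$.
\end{definition}

Here, smooth objects on $M$ or $F_i$ are restrictions of smooth objects on a neighborhood. The admissible maps $p$ form a convex set, so $d$ does not depend on $p$. We write $\nu_i$ for the outward unit normal of $F_i$.

\begin{maintheorem}\label{thm:main}
Let $(M,g,q)$ be a compact connected initial data set of dimension $n\geq2$ with polyhedral boundary, and let $N=(N_i)$ have nonzero degree. Suppose that
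\begin{equation}\label{eq:hyp}
\mu\geq|J|\ \text{ on }M,\qquad H\geq\sqrt{\|dN_i\|_{\tr}^2+P^2}\ \text{ on }F_i,\qquad\langle\nu_i,\nu_j\rangle\leq\langle N_i,N_j\rangle\ \text{ on }E_{ij}.
\end{equation}
Then there is an embedding $(v,\varphi)\colon M\to\R^n\times\R=\R^{n,1}$ with induced metric $g$ and second fundamental form $q$, such that $v$ is a diffeomorphism onto a compact convex domain $K$, $\varphi$ vanishes on $\partial M$, and $N_i$ is the exterior normal of $K$ along $v(F_i)$.
\end{maintheorem}

By Example~\ref{ex:model}, such graphs satisfy \eqref{eq:hyp} with equality, so Theorem~\ref{thm:main} characterizes them. Apart from standard tools, the proof uses one external result. It is the compact case of \cite[Theorem 2.1]{WWXZ}.

\begin{theorem}[Wang--Wang--Xie--Zhu]\label{thm:input}
Let $(M,g)$ be a compact oriented Riemannian manifold of dimension $m\geq3$ with smooth boundary, and let $N\colon\partial M\to S^{m-1}$ be smooth. If $R>0$ and $H>\|dN\|_{\tr}$, then $\deg N=0$.
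\end{theorem}

\begin{remark}
If $M$ is spin, we apply Theorem~\ref{thm:input} only to spin manifolds, for which it follows from \cite[Theorem I]{BBCH}. In particular, Theorem~\ref{thm:poly} does not depend on \cite{WWXZ}.
\end{remark}

In Sections~\ref{sec:jang} and~\ref{sec:approx} we show that the inequalities \eqref{eq:hyp} cannot all be strict. We use the regularized Jang equation of Schoen and Yau \cite{SY} and the boundary inequality of Yau \cite{Yau} and Liu and Yau \cite{LY}. As in \cite{BW2,QL}, the regularization parameter stays positive. We discard the region where the solution is large by collapsing an auxiliary two-sphere. Corners are rounded by the method of Brendle \cite{Brendle} and Bi \cite{Bi}, in the form given in \cite[Section 3]{WX}.

In Section~\ref{sec:lapse} a separation argument produces a causal lapse-shift pair, which takes the place of the parallel spinors. That such pairs obstruct improvements of the dominant energy condition is known from work of Corvino and Huang \cite{CH} and Huang and Lee \cite{HL}; see also \cite{HH} and \cite[Appendix A]{TM}. We determine the boundary conditions of the pair, and show by an energy identity that it is timelike and parallel. Section~\ref{sec:proof} completes the proof. It uses harmonic functions with Neumann data, as in \cite{WX}, and passes to the metric $g+d\varphi^2$, as in \cite{Chow}.

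\section{A boundary value problem for the Jang equation}\label{sec:jang}

In this section, $M$ is a compact oriented $n$-manifold with smooth boundary $\Sigma$, $n\geq2$, and $N\colon\Sigma\to S^{n-1}$ is smooth. We identify vectors and one-forms when the metric is clear. We begin with two extensions of Theorem~\ref{thm:input}.

\begin{lemma}\label{lem:weighted}
Let $n\geq3$. If a metric $g$ and a one-form $X$ satisfy $R+2\dv X-|X|^2>0$ on $M$ and $H-X(\nu)>\|dN\|_{\tr}$ on $\Sigma$, then $\deg N=0$.
\end{lemma}

\begin{proof}
For $0\neq v\in H^1(M)$, integration by parts gives
\[\int_MRv^2+2\int_\Sigma X(\nu)v^2>\int_M\big(|X|^2v^2+4vX(\nabla v)\big)\geq-4\int_M|\nabla v|^2.\]
Hence Lemma~\ref{lem:eigen} applies with $a=\frac{4(n-1)}{n-2}$, $A=R$ and $B=2(H-\|dN\|_{\tr})$. For the resulting function $v$, the metric $v^{4/(n-2)}g$ satisfies the hypotheses of Theorem~\ref{thm:input}.
\end{proof}

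We need a variant of the suspension map of \cite{BBCH}. Let $\sigma(s)=e^{-1/s}$ for $s>0$ and $\sigma(s)=0$ for $s\leq0$. Writing points of $S^2$ as $(y',s)\in\R^2\times\R$, define
\[\Psi\colon S^{n-1}\times S^2\to S^{n+1},\qquad\Psi(\xi,y',s)=\frac{(\sigma(s)\xi+\sigma(-s)e_1,\;y')}{\sqrt{\sigma(s)^2+\sigma(-s)^2+|y'|^2}}.\]
This map is smooth, and it is $1$-Lipschitz in $\xi$. It has degree $\pm1$, because $(-e_1,0)$ is a regular value with one preimage. Let $C_0$ bound the trace norm of its differential along $S^2$.

In the next result, no curvature condition is imposed where $u<0$.

\begin{proposition}\label{prop:cap}
Let $g$ be a metric, $X$ a one-form and $u$ a smooth function on $M$. Suppose that $u$ equals a constant $L>0$ near $\Sigma$, that $0$ is a regular value of $u$, and that $|du|^2\leq\frac16$. If
\[R+2\dv X-2|X|^2>4(\Delta u)^2\ \text{ on }\{u\geq0\},\qquad H-X(\nu)>\|dN\|_{\tr}+C_0/L\ \text{ on }\Sigma,\]
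then $\deg N=0$.
\end{proposition}

\begin{proof}
Give $M\times\R^3$ the Riemannian metric $(g-du^2)+|dy|^2$. Put $r=(|y|^2+\eps^2)^{1/2}$ and
\[\hat M=\{(x,y)\in M\times\R^3:u(x)=r(y)\}.\]
For small $\eps>0$, this is a smooth compact oriented hypersurface with boundary $\Sigma\times S^2$. Let $\hat X$ be the pull-back of $X$. We claim that $\hat R+2\dv\hat X-|\hat X|^2>0$ on $\hat M$ for small $\eps$.

Choose $r_0>0$ so that $du\neq0$ on $\{0\leq u\leq r_0\}$. On $\hat M\cap\{u\leq r_0\}$, the function $|d(r-u)|$ lies between two positive constants, and the second fundamental form of $\hat M$ is
\[|d(r-u)|^{-1}\,\nabla^2r|_{T\hat M}+O(1).\]
All bounds are uniform in $\eps$. The eigenvalues of $\nabla^2r|_{T\hat M}$ lie in $[0,1/r]$. At least two of them equal $1/r$, since the vectors of $\R^3$ orthogonal to $y$ are tangent to $\hat M$. The Gauss equation gives $\hat R\geq cr^{-2}-Cr^{-1}$ with $c>0$. Also $|\hat X|\leq C$ and $|\dv\hat X|\leq Cr^{-1}$, as the mean curvature is $O(r^{-1})$. After decreasing $r_0$, independently of $\eps$, the claim holds on $\{u\leq r_0\}$.

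On $\{u\geq r_0\}\times S^2$, the induced metric is $g+\frac{\eps^2}{u^2-\eps^2}du^2+(u^2-\eps^2)g_{S^2}$. It converges smoothly to $g+u^2g_{S^2}$ as $\eps\to0$. For the limit metric,
\[\hat R=R-\frac{4\Delta u}u+\frac{2(1-|du|^2)}{u^2},\qquad\dv\hat X=\dv X+\frac{2\langle X,du\rangle}u.\]
Therefore
\begin{align*}
\hat R+2\dv\hat X-|\hat X|^2&=R+2\dv X-2|X|^2+\Big|X+\frac{2\,du}u\Big|^2+\frac{2-6|du|^2}{u^2}-\frac{4\Delta u}u\\
&\geq R+2\dv X-2|X|^2-4(\Delta u)^2>0,
\end{align*}
and the claim follows.

Near its boundary, $\hat M$ is the product of $M$ with a sphere of radius $(L^2-\eps^2)^{1/2}$. The map $\hat N=\Psi\circ(N\times\mathrm{id})$ has degree $\pm\deg N$ and satisfies $\|d\hat N\|_{\tr}\leq\|dN\|_{\tr}+C_0(L^2-\eps^2)^{-1/2}$. For small $\eps$, Lemma~\ref{lem:weighted} applies to $\hat M$.
\end{proof}

Now let $(g,q)$ be initial data on $M$ with $H>|P|$. We pull $q$ back to $(M\times\R,g+dt^2)$. The graph of a function $z$ on $M$ has induced metric $\bar g=g+dz^2$, unit normal $\n=(\nabla z-\partial_t)/W$ and second fundamental form $A=\nabla^2z/W$, where $W=(1+|\nabla z|^2)^{1/2}$. For $\tau>0$ we consider the problem
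\begin{equation}\label{eq:jang}
\tr_{\bar g}(A+q)=\tau z\ \text{ on }M,\qquad z=0\ \text{ on }\Sigma.
\end{equation}
The next two lemmas are standard \cite{SY,Yau,LY,AEM}. We recall the proofs, which work in every dimension.

\begin{lemma}\label{lem:exist}
Problem \eqref{eq:jang} has a smooth solution with $\tau|z|\leq\max|\tr q|$.
\end{lemma}

\begin{proof}
Replace $q$ by $sq$ with $s\in[0,1]$. For $s=0$, the function $z=0$ is a solution. The linearized operator has zeroth order coefficient $-\tau$ and is invertible. By the continuity method and quasilinear elliptic theory \cite[Chapters 13 and 17]{GT}, it suffices to bound $z$ in $C^1$, uniformly in $s$.

The bound for $\tau|z|$ follows by evaluating the equation at the extrema of $z$. Let $d$ be the distance to $\Sigma$. For the function $\pm\Lambda d$, the left-hand side of the equation on $\Sigma$ tends to $\mp H+sP$ as $\Lambda\to\infty$, and likewise on nearby level sets of $d$. Since $H>|P|$, these functions are barriers on a fixed collar when $\Lambda$ is large. This bounds $|\nabla z|$ on $\Sigma$. At an interior maximum of $|\nabla z|$ we have $\nabla^2z(\nabla z,\cdot)=0$ and $\tr_{\bar g}\nabla^2|\nabla z|^2\leq0$. Differentiating the equation along $\nabla z$ and commuting derivatives gives $\tau|\nabla z|^2\leq C|\nabla z|$ at this point.
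\end{proof}

\begin{lemma}\label{lem:SY}
Let $z$ solve \eqref{eq:jang}, and let $X=d\log W+q(\n,\cdot)$ on its graph. With respect to $\bar g$,
\[\bar R+2\dv X-2|X|^2\geq2(\mu-|J|)-2\tau|z|\,|\tr_gq|,\qquad\bar H-X(\bar\nu)\geq\sqrt{H^2-P^2}.\]
\end{lemma}

\begin{proof}
Put $\theta=\tr_{\bar g}(A+q)$. We have $-\partial_t=W^{-1}\n-\bar\nabla z$, and vertical translations preserve $\theta$. Hence the variation of $\theta$ in the direction $W^{-1}\n$ is $\langle\bar\nabla z,\bar\nabla\theta\rangle=\tau|\bar\nabla z|^2$. By the variation formula for the null expansion (see \cite{AEM}), this means
\[W\tau|\bar\nabla z|^2=\tfrac12\bar R-\mu-J(\n)-\tfrac12|A+q|^2+\dv X-|X|^2-\tfrac12\theta^2+\theta\tr_gq.\]
The first inequality follows.

On $\Sigma$, write $\nabla z=s\nu$. Then $\bar\nu=(\nu+s\partial_t)/W$, $\bar H=H/W$ and $X(\bar\nu)=s\,(A+q)(\bar\nu,\bar\nu)$. Since $\theta=0$ on $\Sigma$, we have $(A+q)(\bar\nu,\bar\nu)=-sH/W-P$. Thus $\bar H-X(\bar\nu)=\sqrt{1+s^2}\,H+sP\geq\sqrt{H^2-P^2}$.
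\end{proof}

\begin{proposition}\label{prop:strict}
If $\mu>|J|$ on $M$ and $H>\sqrt{\|dN\|_{\tr}^2+P^2}$ on $\Sigma$, then $\deg N=0$.
\end{proposition}

\begin{proof}
Let $\kappa=\min(\mu-|J|)$. Choose $\delta,L>0$ with $2\delta|\tr q|\leq\kappa$ and $\sqrt{H^2-P^2}>\|dN\|_{\tr}+C_0/L$. Fix a smooth function $\psi$ on $\R$ that equals $L$ near $0$ and equals $-1$ outside $(-\delta,\delta)$. Let $z$ be given by Lemma~\ref{lem:exist}. Put $u=\psi(\tau z)+s$, where $s\in(0,1)$ is chosen so that $0$ is a regular value.

On $\{u\geq0\}$ we have $\tau|z|\leq\delta$, hence $\bar R+2\dv X-2|X|^2\geq\kappa$. Moreover, $|\bar\nabla z|\leq1$, and $\bar\Delta z=W^{-1}(\tau z-\tr_{\bar g}q)$ is bounded independently of $\tau$. So $|\bar\nabla u|+|\bar\Delta u|\leq C\tau$ for $\tau\leq1$. Finally, $\bar g$ and $g$ induce the same metric on $\Sigma$. For small $\tau$, Proposition~\ref{prop:cap} applies to $\bar g$, $X$ and $u$.
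\end{proof}

\section{Approximating a polyhedral boundary by smooth hypersurfaces}\label{sec:approx}

Let $M$, $N$ and $p$ be as in Definition~\ref{def:poly}, with $|p|=1$ near $\partial M$, and let $(g,q)$ be initial data on $M$. The constructions in this section follow \cite{Bi,WX}. The contraction towards $p$ originates in \cite{WXY}.

Fix a smooth convex function $\beta$ with $\beta=0$ on $(-\infty,-1]$, $\beta'>0$ on $(-1,\infty)$ and $\beta(0)=1$. For large $\lambda$, put
\[M_\lambda=\Big\{\sum_i\beta(\lambda u_i)\leq1\Big\}\subset M,\qquad\Sigma_\lambda=\partial M_\lambda.\]
On $\Sigma_\lambda$ we have $1\leq\sum_i\beta'(\lambda u_i)\leq C$, and $du_i(\zeta)\geq c>0$ whenever $\beta'(\lambda u_i)\neq0$. So $\Sigma_\lambda$ is smooth and uniformly transverse to $\zeta$. Since $\beta''\geq0$, its second fundamental form satisfies
\begin{equation}\label{eq:hlower}
h\geq-C,\qquad\text{hence}\qquad|h|\leq H+C',
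\end{equation}
with constants independent of $\lambda$. At a point of $\Sigma_\lambda\cap\partial M$, one $u_i$ vanishes and the others are at most $-1/\lambda$. There $\Sigma_\lambda$ agrees with $F_i$ to infinite order.

In flow coordinates for $\zeta$, both $\partial M$ and $\Sigma_\lambda$ are uniformly Lipschitz graphs, at distance $O(1/\lambda)$ from each other. Sliding along the flow lines gives uniformly bi-Lipschitz homeomorphisms $M\to M_\lambda$ that fix $\Sigma_\lambda\cap\partial M$. Thus the trace and Poincar\'e constants of $M_\lambda$ are uniformly bounded. The sets $\partial M\setminus\Sigma_\lambda$ decrease to a null set, so the area of $\Sigma_\lambda\setminus\partial M$ tends to zero.

Let $\rho$ be the distance to $\Gamma$. For small $\eps>0$, smoothing a slowly varying function of $\log\rho$ gives a smooth function $\eta=\eta_\eps$ with
\[0\leq\eta\leq1,\qquad\eta=0\text{ near }\Gamma,\qquad\eta=1\text{ on }\{\rho\geq\eps\},\qquad|\nabla\eta|\leq\eps/\rho.\]
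If $\Gamma$ is empty, we take $\rho=\infty$ and $\eta=1$. From now on, $C$ is independent of $\eps$ and $\lambda$, $C_\eps$ is independent of $\lambda$, and $o(1)$ tends to zero as $\lambda\to\infty$ with $\eps$ fixed. We call functions $\mathcal W=\mathcal W_{\eps,\lambda}\geq0$ on $\Sigma_\lambda$ \emph{negligible} if
\[\mathcal W\leq C\eps/\rho\ \text{ on }\Sigma_\lambda\cap\partial M,\qquad\mathcal W\leq C_\eps\ \text{ on }\Sigma_\lambda\setminus\partial M.\]

\begin{lemma}\label{lem:trace}
We have $\int_{\partial M}\rho^{-1}<\infty$. If $\mathcal W$ is negligible, then
\[\int_{\Sigma_\lambda}\mathcal Wv^2\leq(C\eps+o(1))\,\|v\|_{H^1(M_\lambda)}^2\qquad\text{for all }v\in H^1(M_\lambda).\]
\end{lemma}

\begin{proof}
Hardy's inequality in $\R^3$, applied transversally to the submanifolds in Definition~\ref{def:poly}(c), gives $\int_M\rho^{-2}v^2\leq C\|v\|_{H^1(M)}^2$. The $W^{1,1}$ trace inequality for $v^2/\rho$ then gives $\int_{\partial M}\rho^{-1}v^2\leq C\|v\|_{H^1(M)}^2$. This proves the first assertion. By means of the bi-Lipschitz maps, it also controls the integral over $\Sigma_\lambda\cap\partial M$. On $\Sigma_\lambda\setminus\partial M$, whose area is $o(1)$, we use H\"older's inequality and the uniform trace embedding $H^1(M_\lambda)\to L^s(\Sigma_\lambda)$ for some $s>2$.
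\end{proof}

On $F_i\cap F_j$, let $\vartheta=\vartheta_{ij}\in(0,\pi)$ be the angle between $\nu_i$ and $\nu_j$. The outward conormal of $F_i$ along $E_{ij}$ is
\[\gamma_{ij}=(\nu_j-\cos\vartheta\,\nu_i)/\sin\vartheta.\]
Since $\int_{\partial M}|\nabla\eta|\leq C\eps$, the divergence theorem holds on $F_i$ with boundary terms on the edges only.

\begin{lemma}\label{lem:map}
Suppose that all inequalities in \eqref{eq:hyp} are strict. For $\lambda$ large depending on $\eps$, there is a smooth map $N_\lambda\colon\Sigma_\lambda\to S^{n-1}$ with $\deg N_\lambda=\deg N$ such that
\[\mathcal W=\Big(\sqrt{\|dN_\lambda\|_{\tr}^2+P^2}-H\Big)_+\]
is negligible.
\end{lemma}

\begin{proof}
Extend $N_i$ and $\nu_i=\nabla u_i/|\nabla u_i|$ to a neighborhood of $F_i$. Using the exponential map of $S^{n-1}$, put
\[\tilde N_i=\exp_p(\eta\exp_p^{-1}N_i).\]
Then $\tilde N_i=p$ near $\Gamma$ and $\tilde N_i=N_i$ on $\{\rho\geq\eps\}$. On $\{\rho\leq\eps\}$ we have $1+|d\tilde N_i|\leq C\eps/\rho$. A radial contraction of a hemisphere does not increase distances. Hence $\angle(\tilde N_i,\tilde N_j)\leq\angle(\nu_i,\nu_j)$ in a neighborhood of $E_{ij}$.

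Let $O$ be an open neighborhood of $\Gamma$ whose closure lies in the interior of $\{\eta=0\}$. Put $N_\lambda=p$ on $\Sigma_\lambda\cap O$. For large $\lambda$, near each point of $\Sigma_\lambda\setminus O$ at most two of the functions $\beta(\lambda u_i)$ are nonzero. Where only the one with index $i$ occurs, put $N_\lambda=\tilde N_i$. Where the indices $i$ and $j$ occur, we are close to the compact set $E_{ij}\setminus O$. There $\nu$ lies on the shortest arc from $\nu_i$ to $\nu_j$, at a smoothly varying fraction $s\in[0,1]$ of its length. Let $N_\lambda$ be the point at fraction $s$ of the shortest arc from $\tilde N_i$ to $\tilde N_j$. These definitions agree on overlaps. Since $\langle N_\lambda,p\rangle>0$, the degree is that of $N$.

In the region with two indices, differentiating $\nu$ gives $\angle(\nu_i,\nu_j)\,|ds|\leq|h|+C_\eps$. Up to a term bounded by $C_\eps$, the differential $dN_\lambda$ has rank at most one and norm $\angle(\tilde N_i,\tilde N_j)\,|ds|$. By \eqref{eq:hlower}, $\|dN_\lambda\|_{\tr}\leq H+C_\eps$. This bound also holds in the other regions, again by \eqref{eq:hlower}. So $\mathcal W\leq C_\eps$. On $\Sigma_\lambda\cap F_i$ we have $dN_\lambda=d\tilde N_i$. There $\mathcal W=0$ if $\rho>\eps$, and $\mathcal W\leq C\eps/\rho$ otherwise.
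\end{proof}

The conformally related data $\tilde g=e^{2\phi}g$, $\tilde q=e^\phi q$ satisfy
\begin{equation}\label{eq:conf}
\begin{aligned}
e^{2\phi}\tilde\mu&=\mu-(n-1)\big(\Delta\phi+\tfrac{n-2}2|\nabla\phi|^2\big),&\qquad e^\phi\tilde H&=H+(n-1)\partial_\nu\phi,\\
e^\phi\tilde J&=J+(n-1)\,q(\nabla\phi,\cdot),&e^\phi\tilde P&=P.
\end{aligned}
\end{equation}
The trace norm of $dN$ is multiplied by $e^{-\phi}$, and angles are unchanged.

\begin{proposition}\label{prop:corners}
If all inequalities in \eqref{eq:hyp} are strict, then $\deg N=0$.
\end{proposition}

\begin{proof}
Let $2\kappa=\min(\mu-|J|)$. By \eqref{eq:conf} and Young's inequality, there is $\Lambda>0$, depending only on $n$, $\kappa$ and $\max|q|$, such that
\[e^{2\phi}(\tilde\mu-|\tilde J|_{\tilde g})\geq\kappa-(n-1)(\Delta\phi+\Lambda|\nabla\phi|^2)=\kappa-a\,\frac{\Delta v}v,\]
where $v=e^{\Lambda\phi}$ and $a=(n-1)/\Lambda$. Let $N_\lambda$ and $\mathcal W$ be as in Lemma~\ref{lem:map}. Take $\eps$ small and then $\lambda$ large. By Lemmas~\ref{lem:trace} and~\ref{lem:eigen}, there is a smooth function $v>0$ on $M_\lambda$ with $a\Delta v<\kappa v$ and $a\,\partial_\nu v>\mathcal Wv$. The last inequality says that $(n-1)\partial_\nu\phi>\mathcal W$. Hence Proposition~\ref{prop:strict} applies to $(M_\lambda,\tilde g,\tilde q)$ and $N_\lambda$.
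\end{proof}

\section{Lapse-shift pairs for extremal initial data sets}\label{sec:lapse}

We now assume the hypotheses of Theorem~\ref{thm:main}. This section is devoted to the following result.

\begin{proposition}\label{prop:pair}
\begin{enumerate}[(a)]
\item There are a smooth function $f>0$ and a smooth vector field $Y$ on $M$ such that $f^2-|Y|^2=1$, $\nabla Y=-fq$, and $Y$ is normal to every face. Moreover, $\mu=0$, $J=0$, and $\langle\nu_i,\nu_j\rangle=\langle N_i,N_j\rangle$ on $E_{ij}$.
\item If $q=0$, then $\Ric=0$, and $h=(dN_i^*dN_i)^{1/2}$ on $F_i$.
\item If $q=0$ and $N_i$ is constant for some $i$, then $\sum_j\int_{E_{ij}}\langle e,N_j\rangle/\sin\vartheta_{ij}=0$ for every $e\perp N_i$.
\end{enumerate}
\end{proposition}

\subsection{Existence of a multiplier}

Let $\mathcal K$ be the disjoint union of the compact sets
\[\{w\in TM:|w|\leq1\},\qquad\{(x,b,U):x\in F_i,\ b^2+\|U\|^2\leq1\},\qquad\overline{E_{ij}}.\]
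Here $b\in\R$, $U\colon T_xF_i\to\R^n$ is linear, $\|U\|$ is its operator norm, and each unordered pair $\{i,j\}$ occurs once. Define a function $\Phi$ on these sets by
\[\mu+J(w),\qquad H+bP-\langle U,dN_i\rangle,\qquad\langle N_i,N_j\rangle-\langle\nu_i,\nu_j\rangle,\]
respectively. Since the trace norm is dual to the operator norm, \eqref{eq:hyp} says that $\Phi\geq0$.

Consider smooth variations $g+tk$, $q+t\dot q$ and $N_{i,t}=(N_i+t\dot N_i)/|N_i+t\dot N_i|$ with $\dot N_i\perp N_i$. Define $\Phi_t$ on $\mathcal K$ from the varied data, replacing $w$ by $(1+tk)^{-1/2}w$ and $dN_i$ by $dN_{i,t}\circ(1+tk^{\tg})^{-1/2}$. The pairing with $U$ is still taken with $g$. If $\Phi_t>0$, the varied data satisfy \eqref{eq:hyp} strictly. For small $t$, Proposition~\ref{prop:corners} rules this out.

Let $\mathcal K_0=\{\Phi=0\}$. We have $\Phi_t=\Phi+t\dot\Phi+O(t^2)$ uniformly. So $\mathcal K_0$ is nonempty, and no variation has $\dot\Phi>0$ on $\mathcal K_0$. Thus the functions $\dot\Phi$ form a linear subspace of $C(\mathcal K_0)$ that misses the open cone of positive functions. By the Hahn--Banach and Riesz theorems, there is a probability measure $m$ on $\mathcal K_0$ with $\int\dot\Phi\,dm=0$ for all variations.

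We project to the base points. From $m$ and $wm$ we obtain measures $f$ and $Y$ on $M$. From $m$, $bm$ and $Um$ we obtain measures $a_i$, $b_i$ and $U_i$ on $F_i$. From $m$ we also obtain measures $c_{ij}$ on $\overline{E_{ij}}$, supported where $\langle\nu_i,\nu_j\rangle=\langle N_i,N_j\rangle$. The measures $f$, $a_i$, $c_{ij}$ are nonnegative and not all zero. In terms of densities,
\begin{equation}\label{eq:slack}
|Y|\leq f,\quad\mu f+J(Y)=0,\qquad b_i^2+\|U_i\|^2\leq a_i^2,\quad Ha_i+Pb_i=\langle U_i,dN_i\rangle.
\end{equation}
Every variation satisfies
\begin{equation}\label{eq:mult}
\begin{aligned}
0={}&\int_M\Big(f\dot\mu+\dot J(Y)-\tfrac12k(J,Y)\Big)\\
&+\sum_i\int_{F_i}\Big(a_i\dot H+b_i\dot P+\tfrac12\langle U_i^*dN_i,k^{\tg}\rangle-\langle U_i,d\dot N_i\rangle\Big)\\
&+\sum_{\{i,j\}}\int_{\overline{E_{ij}}}c_{ij}\Big(\langle\dot N_i,N_j\rangle+\langle N_i,\dot N_j\rangle+\dot\vartheta\sin\vartheta\Big).
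\end{aligned}
\end{equation}
For $k=2\phi g$ and $\dot q=\phi q$, it follows from \eqref{eq:conf} and \eqref{eq:slack} that this reads
\begin{equation}\label{eq:multconf}
0=\int_M\big(-f\Delta\phi+q(\nabla\phi,Y)\big)+\sum_i\int_{F_i}a_i\,\partial_{\nu_i}\phi.
\end{equation}

We use the standard variation formulas. If only $q$ varies and $\pi=\dot q-(\tr\dot q)g$, then
\begin{equation}\label{eq:varq}
\dot\mu=-\langle\pi,q\rangle,\qquad\dot J=\dv\pi,\qquad\dot P=-\pi(\nu,\nu).
\end{equation}
Since $n\geq2$, the symmetric tensor $\pi$ is arbitrary. If only $g$ varies, then
\begin{equation}\label{eq:varg}
\begin{aligned}
\dot R&=\dv\dv k-\Delta\tr k-\langle\Ric,k\rangle,\qquad\dot\mu=\tfrac12\dot R+\langle q^2-(\tr q)q,k\rangle,\\
\dot J_m&=-\nabla^j(k_j^lq_{lm})+\tfrac12q_m^l\nabla_l\tr k-\tfrac12\langle q,\nabla_mk\rangle+\nabla_m\langle q,k\rangle,\\
2\dot H&=(d\tr k-\dv k)(\nu)-\dv_F(k(\nu)^{\tg})-\langle h,k^{\tg}\rangle,\\
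\dot P&=-\langle q^{\tg},k^{\tg}\rangle,\qquad2\dot\vartheta_{ij}=k(\nu_i,\gamma_{ij})+k(\nu_j,\gamma_{ji}).
\end{aligned}
\end{equation}
For smooth $f$ and $Y$, integration by parts turns \eqref{eq:varg} into
\begin{equation}\label{eq:parts1}
\begin{aligned}
\int_Mf\dot R+2\int_{\partial M}f\dot H+2\sum_{\{i,j\}}\int_{E_{ij}}f\dot\vartheta={}&\int_M\langle\nabla^2f-(\Delta f)g-f\Ric,k\rangle\\
&+\int_{\partial M}\langle(\partial_\nu f)g^{\tg}-fh,k^{\tg}\rangle
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:parts2}
\begin{aligned}
2\int_M\dot J(Y)={}&\int_M\langle\mathcal L_Yq-(\dv Y)q-\dv(q(Y))g,k\rangle\\
&+\int_{\partial M}\big(q(Y,\nu)\tr k+\langle Y,\nu\rangle\langle q,k\rangle-2k(\nu,q(Y))\big).
\end{aligned}
\end{equation}

\subsection{Regularity and boundary conditions}

Put $\alpha=df+q(Y,\cdot)$.

\begin{lemma}\label{lem:interior}
The measures $f$ and $Y$ have smooth densities on $M$, which satisfy
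\begin{gather}
\sym\nabla Y=-fq,\qquad\dv\alpha=0,\label{eq:kid1}\\
\nabla^2f+\mathcal L_Yq=f\big(\Ric+(\tr q)q-2q^2\big)+\sym(J\otimes Y).\label{eq:kid2}
\end{gather}
If $(f,Y,df,\nabla Y)$ vanishes at one point, it vanishes identically.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\R)$ with $\chi''(0)=1$, and put $\phi=\delta^2\chi(u_j/\delta)$ in \eqref{eq:multconf}. As $\delta\to0$, we have $\nabla\phi\to0$ uniformly and $\Delta\phi\to1_{F_j}|\nabla u_j|^2$ pointwise and boundedly. So $f$, and hence $Y$, gives no mass to $\partial M$.

Next use variations supported in the interior. Then \eqref{eq:varq} and \eqref{eq:multconf} give \eqref{eq:kid1} in the sense of distributions. Inserting \eqref{eq:parts1} and \eqref{eq:parts2} into \eqref{eq:mult}, and using $\dv Y=-f\tr q$ and $\dv\alpha=0$, we obtain \eqref{eq:kid2}.

The second derivatives of $Y$ are linear combinations of the first derivatives of $\sym\nabla Y$ and curvature terms in $Y$. Hence $(f,Y,df,\nabla Y)$ is parallel in the interior for a linear connection that is smooth on a neighborhood of $M$. It is therefore smooth in the interior. Parallel transport along the flow lines of $\zeta$ extends it smoothly across $\partial M$. The last assertion follows since $M$ is connected.
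\end{proof}

\begin{lemma}\label{lem:boundary}
The measures $a_i$, $b_i$, $U_i$ have bounded densities with respect to area on $F_i$, and $a_i=f$. The measure $c_{ij}$ is $f/\sin\vartheta$ times the $(n-2)$-dimensional volume on $E_{ij}$. Almost everywhere on $F_i$,
\begin{equation}\label{eq:bc}
Y=b_i\nu,\qquad\alpha(\nu)=0,\qquad fh+b_iq^{\tg}=\sym(U_i^*dN_i).
\end{equation}
\end{lemma}

\begin{proof}
Let $a_i'$ be the signed measure $a_i-f\,dA$ on $F_i$. By \eqref{eq:multconf},
\[\int_M\langle\alpha,d\phi\rangle+\sum_i\int_{F_i}a_i'\,\partial_{\nu_i}\phi=0.\]
Take $\phi=\delta\psi\chi(u_j/\delta)$, where $\psi$ is smooth and now $\chi'(0)=1$, and let $\delta\to0$. We find that the vector measure $\sum_ia_i'\nu_i$ is orthogonal to $\nu_j$ on $F_j$, for every $j$. Its density at a point lies in the span of the normals at that point, so it vanishes. This gives $a_i'=0$ on $F_i^\circ$. On the set of points lying on several faces, all $a_i'$ are nonnegative, and pairing with $\zeta$ shows that they vanish there too. So $a_i=f$, and \eqref{eq:slack} bounds $b_i$ and $U_i$.

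Next vary only the maps, with $\dot N_i=(1-\eta)(p-\langle p,N_i\rangle N_i)$. Since $|d\dot N_i|\leq C\eps/\rho$, the face terms in \eqref{eq:mult} tend to zero as $\eps\to0$. In the limit,
\[\sum_{\{i,j\}}\int_\Gamma c_{ij}\,\langle p,N_i+N_j\rangle\,(1-\langle N_i,N_j\rangle)=0.\]
On the support of $c_{ij}$ we have $\langle N_i,N_j\rangle=\cos\vartheta<1$. Hence $c_{ij}(\Gamma)=0$.

Varying only $q$ now gives $\sum_i\int_{F_i}\pi(Y-b_i\nu,\nu)=0$ for all $\pi$, so $Y=b_i\nu$. The boundary integrand in \eqref{eq:parts2} then becomes $\langle q(Y,\nu)g^{\tg}+b_iq^{\tg},k^{\tg}\rangle$. Varying only $g$, and using \eqref{eq:parts1}, \eqref{eq:parts2} and Lemma~\ref{lem:interior}, we obtain
\[\frac12\sum_i\int_{F_i}\big\langle\alpha(\nu)g^{\tg}-fh-b_iq^{\tg}+U_i^*dN_i,\,k^{\tg}\big\rangle+\sum_{\{i,j\}}\int_{E_{ij}}(c_{ij}\sin\vartheta-f)\,\dot\vartheta=0.\]
No derivatives of $k$ occur here, and the terms are carried by the disjoint sets $F_i^\circ$ and $E_{ij}$. So each term vanishes separately. This determines $c_{ij}$ and gives
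\[\alpha(\nu)g^{\tg}=fh+b_iq^{\tg}-\sym(U_i^*dN_i).\]
The right-hand side has trace zero by \eqref{eq:slack}. Therefore both sides vanish.
\end{proof}

\begin{lemma}\label{lem:positive}
We have $f>0$ on $M\setminus\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $f(x)=0$ with $x\notin\Gamma$. Then $Y(x)=0$. As $f\geq0$, the differential $df(x)$ vanishes along the stratum through $x$, which is the interior, an open face or an edge. It vanishes in the normal directions because $\alpha(\nu_i)=0$. Thus $|Y|\leq f=O(d(x,\cdot)^2)$, and $\nabla Y(x)=0$. By Lemma~\ref{lem:interior}, $f\equiv0$. By Lemma~\ref{lem:boundary}, all $a_i$ and $c_{ij}$ vanish as well, a contradiction.
\end{proof}

\subsection{An energy identity}

Write $\nabla_jY_l=-fq_{jl}+\omega_{jl}$ with $\omega$ skew-symmetric, and put $|\omega|^2=\omega_{jl}\omega^{jl}$ and $V=f^2-|Y|^2\geq0$. If $(f,Y)$ is regarded as a Killing field of a spacetime, then $\alpha$ and $\omega$ are the electric and magnetic parts of its derivative. We show that this Maxwell field has zero energy. Divergences are taken in the first index.

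\begin{lemma}\label{lem:maxwell}
The two-form $B=f\omega+Y\otimes\alpha-\alpha\otimes Y$ is divergence free.
\end{lemma}

\begin{proof}
By \eqref{eq:slack} and $\mu\geq|J|$, at each point either $J=0$ or $Y=-fJ/|J|$. In both cases $\sym(J\otimes Y)(Y)=f^2J$. From $\omega_{jl}=-fq_{jl}-\nabla_lY_j$ and the Ricci identity, we get
\[\dv(f\omega)=\omega(\nabla f,\cdot)-f^2J-fq(\nabla f)+f(\tr q)\nabla f-f\Ric(Y).\]
By \eqref{eq:kid1},
\[\dv(Y\otimes\alpha-\alpha\otimes Y)=-f(\tr q)\alpha+\nabla_Y\alpha+fq(\alpha)-\omega(\alpha,\cdot).\]
Finally, $(\nabla_Y\alpha)(X)=(\nabla^2f+\mathcal L_Yq)(Y,X)-q(Y,\nabla_XY)$. So \eqref{eq:kid2} gives
\[\nabla_Y\alpha=f\Ric(Y)+f(\tr q)q(Y)-fq^2(Y)+f^2J+\omega(q(Y),\cdot).\]
Since $\alpha=\nabla f+q(Y)$, all terms cancel in the sum.
\end{proof}

\begin{lemma}\label{lem:parallel}
The function $V$ is a positive constant, $\omega=0$, and $\alpha=0$.
\end{lemma}

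\begin{proof}
We have $\frac12dV=f\alpha-\omega(\cdot,Y)$. By \eqref{eq:bc}, the vector fields $V\alpha$ and $B(\cdot,Y)$ have no normal component on the faces. Integrating their divergences gives
\[\int_M\big(f|\alpha|^2-\omega(\alpha,Y)\big)=0,\qquad\int_M\big(f|\omega|^2-2\omega(\alpha,Y)\big)=0.\]
So $\mathcal E=f|\alpha|^2-2\omega(\alpha,Y)+\frac12f|\omega|^2$ has integral zero. On the other hand, $|\omega(\cdot,Y)|^2\leq\frac12|\omega|^2|Y|^2$ implies
\[f\mathcal E=|f\alpha-\omega(\cdot,Y)|^2+\tfrac12f^2|\omega|^2-|\omega(\cdot,Y)|^2\geq\tfrac14|dV|^2+\tfrac12V|\omega|^2.\]
By Lemma~\ref{lem:positive}, $V$ is constant and $V\omega=0$.

Suppose that $V=0$. On an edge, $Y$ is normal to two faces, so $Y=0$ and $V=f^2>0$. Hence there are no edges. On $F_i^\circ$ we have $|b_i|=f>0$, so \eqref{eq:slack} gives $U_i=0$ and $H\leq|P|$. By \eqref{eq:hyp}, $dN_i=0$. Thus $N$ is locally constant on $\partial M\setminus\Gamma$. The set $\Gamma$ has codimension at least two in $\partial M$ and disconnects no component. So $p$ maps each component of $\partial M$ into a closed hemisphere. This contradicts $\deg N\neq0$.

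Therefore $V>0$ and $\omega=0$. Finally, $f\alpha=\frac12dV=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Rescale the measures so that $V=1$. Since $|Y|<f$, the relation $\mu f+J(Y)=0$ forces $\mu=0$ and $J=0$. By Lemma~\ref{lem:boundary}, the support of $c_{ij}$ contains $E_{ij}$, which gives the equality of angles. Together with \eqref{eq:bc} and $\omega=0$, this proves (a).

Let $q=0$. Then $df=\alpha=0$, and \eqref{eq:kid2} gives $\Ric=0$. Choose orthonormal vectors $e_l$ and $e_l'$ with $dN_i(e_l)=\lambda_le_l'$, where the $\lambda_l$ are the singular values. Equality holds throughout in
\[fH=\langle U_i,dN_i\rangle\leq f\|dN_i\|_{\tr}\leq fH.\]
As $\|U_i\|\leq f$, it follows that $U_i^*e_l'=fe_l$ whenever $\lambda_l>0$. By \eqref{eq:bc}, $h(e_l)=\lambda_le_l$ for all $l$. This proves (b). For (c), apply \eqref{eq:mult} with $\dot N_i=e$ and all other variations zero.
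\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main} in the Riemannian case}\label{subsec:riem}

Assume the hypotheses of Theorem~\ref{thm:main} with $q=0$. We regard $N$ as a function defined almost everywhere on $\partial M$.

\begin{lemma}\label{lem:balance}
We have $\int_{\partial M}N=0$.
\end{lemma}

\begin{proof}
The Riemannian product $M\times[-1,1]$ has polyhedral boundary. Assign the maps $(N_i,0)$ to the faces $F_i\times[-1,1]$, and the constants $\pm e_{n+1}$ to the faces $M\times\{\pm1\}$. The map $(x,s)\mapsto(p(x),s)$ shows that this family has nonzero degree, and \eqref{eq:hyp} holds. Apply Proposition~\ref{prop:pair}(c) to the face $M\times\{1\}$, whose edges have angle $\pi/2$.
\end{proof}

\begin{proposition}\label{prop:affine}
There is a smooth map $v\colon M\to\R^n$ with $\nabla^2v=0$ and $dv(\nu_i)=N_i$ on $F_i$.
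\end{proposition}

\begin{proof}
We use Reilly's formula \cite{Reilly} on $M_\lambda$, in polarized form. Since $\Ric=0$, smooth vector fields $Z$ and $X$ satisfy
\begin{equation}\label{eq:reilly}
Q(Z,X):=\int_{M_\lambda}\big(\tr(\nabla Z\circ\nabla X)-\dv Z\,\dv X\big)=\int_{\Sigma_\lambda}\big(\langle\nabla_XZ,\nu\rangle-\langle X,\nu\rangle\dv Z\big).
\end{equation}
By Definition~\ref{def:poly}(b) and a partition of unity, there are bounded smooth vector fields $Z_1^0,\dots,Z_n^0$ on $M\setminus\Gamma$ with $\langle Z_l^0,\nu_i\rangle=\langle N_i,e_l\rangle$ on $F_i$. Put $Z_l=\eta Z_l^0$, and $w_l=\eta\langle N,e_l\rangle$ on $\partial M$. Let $v_l$ be the solution of mean zero of
\[\Delta v_l=c_l\ \text{ on }M_\lambda,\qquad\partial_\nu v_l=\langle Z_l,\nu\rangle\ \text{ on }\Sigma_\lambda,\qquad c_l=\frac1{\vol M_\lambda}\int_{\Sigma_\lambda}\langle Z_l,\nu\rangle.\]
Write $v=(v_1,\dots,v_n)$. The uniform trace and Poincar\'e inequalities give $\|v\|_{H^1(M_\lambda)}\leq C$. By Lemma~\ref{lem:balance}, $c_l\to0$ if first $\lambda\to\infty$ and then $\eps\to0$.

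The field $X_l=\nabla v_l-Z_l$ is tangent to $\Sigma_\lambda$. Expanding $Q(\nabla v_l,\nabla v_l)$ gives
\begin{equation}\label{eq:expand}
\int_{M_\lambda}\big(|\nabla^2v_l|^2-c_l^2\big)=Q(Z_l,Z_l)+\int_{\Sigma_\lambda}\big(2\langle\nabla_{X_l}Z_l,\nu\rangle-h(X_l,X_l)\big).
\end{equation}
As $\lambda\to\infty$, the term $Q(Z_l,Z_l)$ tends to the corresponding integral over $M$. Apply \eqref{eq:reilly} on $M$ and integrate by parts on each face. This gives
\[Q(Z_l,Z_l)=\int_{\partial M}\big(2Z_l^{\tg}(w_l)-h(Z_l^{\tg},Z_l^{\tg})-Hw_l^2\big)-\sum_{i\neq j}\int_{E_{ij}}\eta\langle N_i,e_l\rangle\langle Z_l,\gamma_{ij}\rangle+o(1).\]
Summed over $l$, the edge integrand is $\eta^2(\langle N_i,N_j\rangle-\cos\vartheta)/\sin\vartheta$. It vanishes by Proposition~\ref{prop:pair}(a). The integral over $\partial M\setminus\Sigma_\lambda$ is $o(1)$.

On $\Sigma_\lambda\setminus\partial M$, the last integrand in \eqref{eq:expand} is at most $C_\eps(1+|dv|^2)$, by \eqref{eq:hlower}. On $\Sigma_\lambda\cap\partial M$, it equals $2X_l(w_l)-2h(X_l,Z_l^{\tg})-h(X_l,X_l)$. Add the face integrand of $Q(Z_l,Z_l)$ and sum over $l$. With $G=dv|_{TF_i}$, the result is
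\[2\eta\langle G,dN\rangle-\langle Gh,G\rangle-\eta^2H+2\langle G(\nabla^{\tg}\eta),N\rangle.\]
By Proposition~\ref{prop:pair}(b), we have $h\geq0$ and $dN=\iota h$ for a linear isometric embedding $\iota\colon T_xF_i\to\R^n$. So the first three terms add up to $-|(G-\eta\iota)h^{1/2}|^2\leq0$. The last term is at most $2\eps|dv|/\rho$. We conclude that
\[\int_{M_\lambda}|\nabla^2v|^2\leq C\sum_lc_l^2+o(1)+\int_{\Sigma_\lambda}\mathcal W\,(1+|dv|^2)\]
with $\mathcal W$ negligible. By Lemma~\ref{lem:trace}, the last integral is at most $(C\eps+o(1))\big(1+\int_{M_\lambda}|\nabla^2v|^2\big)$.

Hence $c_l\to0$ and $\int_{M_\lambda}|\nabla^2v|^2\to0$ along suitable sequences $\eps\to0$, $\lambda\to\infty$. A subsequence of the maps $v$ converges locally in $H^1$ in the interior. The limit, again called $v$, has vanishing Hessian, so it extends smoothly to $M$. The weak form of the Neumann problem passes to the limit and gives $\int_M\langle\nabla v_l,\nabla\phi\rangle=\int_{\partial M}\langle N,e_l\rangle\phi$ for all smooth $\phi$. Thus $dv(\nu_i)=N_i$.
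\end{proof}

\begin{lemma}\label{lem:isometry}
The map $v$ is a local isometry.
\end{lemma}

\begin{proof}
The tensor $S=v^*g_{\R^n}-g$ is parallel. On $F_i$ we have $S(\nu,\nu)=0$, and differentiation gives $S(\nu,h(\cdot))=0$. So the vector field $\xi=S(\nu,\cdot)$ is tangent to $F_i$, and $h(\xi)=0$. Since $dN_i=dv\circ h$ and $dN_i^*dN_i=h^2$, the restriction of $S$ to the image of $h$ vanishes. Therefore $\dv_{F_i}\xi=\langle S^{\tg},h\rangle=0$. On $E_{ij}$, the equality of angles gives $S(\nu_i,\nu_j)=0$, so $\langle\xi,\gamma_{ij}\rangle=0$. The divergence theorem yields
\[0=\int_{F_i}\xi\big(\langle N_i,v\rangle\big)=\int_{F_i}\langle dv(\nu),dv(\xi)\rangle=\int_{F_i}|\xi|^2.\]
Hence $dv^*dv(\nu_i)=\nu_i$, and the constant matrix $dv\,dv^*$ fixes every value of every $N_i$. These values span $\R^n$, since otherwise $p|_{\partial M}$ would omit a point of $S^{n-1}$. Thus $dv\,dv^*$ is the identity.
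\end{proof}

Since $h\geq0$, Proposition~\ref{prop:convex} shows that $v$ is an isometry onto a compact convex domain. Its exterior normal along $v(F_i)$ is $N_i$. This proves Theorem~\ref{thm:main} for $q=0$, with $\varphi=0$.

\subsection{Proof of Theorem~\ref{thm:main} for general initial data}

Let $f$ and $Y$ be as in Proposition~\ref{prop:pair}(a), and put $\bar g=g+Y\otimes Y$. The one-form $Y$ is closed, so locally $Y=-d\varphi$. The graph of $\varphi$ in the product $(M\times\R,\bar g-dt^2)$ has induced metric $g$. Along the graph, $\partial_t=fT+Y$, where $T$ is the future unit normal. Since $\partial_t$ is parallel, the second fundamental form of the graph is $-f^{-1}\nabla Y=q$.

We check that $(M,\bar g,0)$ and $N$ satisfy \eqref{eq:hyp}. The Einstein tensor of the product, evaluated on $(T,\partial_t)$, is $\frac12f\bar R$. By the Gauss and Codazzi equations, it is also $f\mu+J(Y)=0$. So $\bar R=0$. On a face, $Y=b\nu$ with $f^2-b^2=1$. Thus $g$ and $\bar g$ induce the same metric on the face, and $\varphi$ is locally constant along it. The unit normal within the level set of $t$ is $f\nu+bT$. Hence
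\[\bar H=fH+bP\geq\sqrt{H^2-P^2}\geq\|dN_i\|_{\tr}.\]
Where two faces meet, $Y=0$, so the angles of $g$ and $\bar g$ agree.

By Section~\ref{subsec:riem}, there is an isometry $v$ from $(M,\bar g)$ onto a compact convex domain $K$ with exterior normals $N_i$. In particular, $M$ is simply connected and $\partial M$ is connected. So $\varphi$ is globally defined and can be normalized to vanish on $\partial M$. The map $(v,\varphi)$ has the required properties. \qed

\subsection{The special cases}

Theorem~\ref{thm:smooth} is the case of a single face. For Theorem~\ref{thm:poly}, let $N_i$ be the Euclidean face normals of $\Omega$, and let $p(x)=x-x_0$ for an interior point $x_0$. The degree is one, and \eqref{eq:hyp} holds. Each $v(F_i)$ has the constant normal $N_i$, so $K$ is a polytope. At every point of $F_i\cap F_j$ we have $d\varphi=0$, and hence $\langle\nu_i,\nu_j\rangle=\langle N_i,N_j\rangle$.

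For Corollary~\ref{cor:hyp}, take $q=g$. Then $2\mu=R+n(n-1)$, $J=0$ and $P=n-1$, so Theorem~\ref{thm:smooth} applies. Since $q=g$, the vector $T-(v,\varphi)$ is constant. Thus $M$ is a compact domain in a translate of the unit hyperboloid, and its boundary lies in a horizontal hyperplane. Such a domain is a geodesic ball.

\appendix

\section{A criterion for convexity}

The following result of Tietze--Nakajima type takes the place of \cite[Theorem A.1]{BBCH} in the presence of corners.

\begin{proposition}\label{prop:convex}
Let $(M,g)$ be a compact connected $n$-manifold with polyhedral boundary and $h\geq0$ on all faces. Every local isometry $v\colon M\to\R^n$ is an isometry onto a compact convex domain.
\end{proposition}

\begin{proof}
Let $d$ be the distance to $\partial M$, and let $x$ be an interior point. A shortest geodesic from $x$ to $\partial M$, with initial direction $e$, is normal to every face through its endpoint. By Definition~\ref{def:poly}(b), it ends in an open face. Following the parallel segments and using $h\geq0$, we obtain
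\[d(\exp_x\xi)\leq d(x)-\langle\xi,e\rangle+o(|\xi|^2).\]
Hence $d$ is concave along every geodesic in the interior.

Consider the set of pairs of interior points that are joined by a geodesic in the interior. It is nonempty, and it is open because $g$ is flat. Such a geodesic from $x$ to $y$ has length $|v(x)-v(y)|$, and $d\geq\min\{d(x),d(y)\}$ along it. So the set is also closed, and it contains all pairs. Thus $v$ preserves distances on the interior and maps it onto a convex set. The assertion follows by continuity.
\end{proof}

\section{Positive supersolutions}

\begin{lemma}\label{lem:eigen}
Let $M$ be a compact Riemannian manifold with smooth boundary. Let $a>0$, $A\in C^\infty(M)$ and $B\in C^0(\partial M)$. Suppose that
\[\int_M(a|\nabla v|^2+Av^2)+\int_{\partial M}Bv^2>0\qquad\text{for all }0\neq v\in H^1(M).\]
Then there is a smooth function $v>0$ with $-a\Delta v+Av>0$ on $M$ and $a\,\partial_\nu v+Bv>0$ on $\partial M$.
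\end{lemma}

\begin{proof}
We may assume that $M$ is connected. The lowest eigenvalue of the quadratic form is attained, hence positive. By the trace inequality, it remains positive when $B$ is replaced by a smooth function $B'<B$ that is uniformly close to $B$. Take a positive first eigenfunction for the Robin condition $a\,\partial_\nu v+B'v=0$.
\end{proof}

\end{document}
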